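\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\wb}{\bar{w}}
\newcommand{\ddb}{\partial\bar{\partial}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title[The CR Ahlfors derivative as a complete invariant]{The CR Ahlfors derivative as a complete invariant for sphere maps}
\author{Claude}
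\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H35, 32V05, 32V30}

\begin{document}

\begin{abstract}
We prove that, for $n\geq 3$, the CR Ahlfors derivative of Lamel and Son determines every sphere map $\Sp^{2n-1}\to\Sp^{2N-1}$ up to an automorphism of the target if and only if $N<\binom{n+2}{3}+n$. For an arbitrary strictly pseudoconvex source we obtain uniqueness with the loss of one target dimension. We also show that a sphere map whose Ahlfors derivative is a multiple of the Levi metric is equivalent to a homogeneous map when $N<n(n+3)/2$, and that this bound is optimal. This settles two questions of Lamel and Son for source spheres of dimension at least five.
\end{abstract}
\maketitle

\section{Introduction}

This paper finds the exact range of dimensions in which a sphere map is determined by its CR Ahlfors derivative. Lamel and Son \cite{LS} attached a tensor $\A(F)$ to each CR immersion $F$ of strictly pseudoconvex pseudohermitian manifolds and proved the chain rule
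\begin{equation}\label{e:chain}
\A(G\circ F)=\A(F)+F^{\ast}\A(G).
\end{equation}
We are interested in maps into a unit sphere $\Sp^{2N-1}\subset\C^N$, which always carries its standard contact form $\Theta$. All maps are smooth, and a \emph{sphere map} is a nonconstant CR map between spheres. Our sources have dimension $2n-1$, rather than $2n+1$ as in \cite{LS}.

Two CR maps $F\colon M\to\Sp^{2N-1}$ and $G\colon M\to\Sp^{2N'-1}$ with $N'\leq N$ are \emph{left equivalent} if $F=\Phi\circ(G,0)$ for an automorphism $\Phi$ of $\Sp^{2N-1}$. Two sphere maps are \emph{spherically equivalent} if they become left equivalent after one of them is composed with an automorphism of the source. Left equivalent maps have the same Ahlfors derivative \cite[Corollary~1.3]{LS}. In the other direction, Lamel and Son showed that a map with $\A(F)=0$ is equivalent to the linear embedding \cite[Theorem~1.4]{LS}. They checked that $\A$ separates the equivalence classes of sphere maps in low codimension, and asked whether it always does. The tensor has since been used to tell maps apart in several classification problems; see, e.g., \cite{RS1,RS2}. Our main result answers their question.

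\begin{theorem}\label{thm:main}
Let $N\geq n\geq 3$. If
\begin{equation}\label{e:range}
N<\binom{n+2}{3}+n,
\end{equation}
then any two sphere maps $F,G\colon\Sp^{2n-1}\to\Sp^{2N-1}$ with $\A(F)=\A(G)$ are left equivalent. If \eqref{e:range} fails, then there are two such maps with $\A(F)=\A(G)$ which are not even spherically equivalent.
\end{theorem}

For instance, $\A$ is a complete invariant for maps $\Sp^5\to\Sp^{23}$, but not for maps $\Sp^5\to\Sp^{25}$. The bound is cubic in $n$, whereas the classical rigidity theorems \cite{Hu,EHZ} concern codimensions that are linear in $n$. Combining Theorem~\ref{thm:main} with \eqref{e:chain}, we obtain the following.

\begin{corollary}
For $n\geq3$ and $N$ as in \eqref{e:range}, two sphere maps $F$ and $G$ are spherically equivalent if and only if $\A(F)=\gamma^{\ast}\A(G)$ for some automorphism $\gamma$ of $\Sp^{2n-1}$.
\end{corollary}

Apart from the largest admissible value of $N$, the uniqueness is local and does not require a spherical source.

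\begin{theorem}\label{thm:general}
Let $(M,\theta)$ be a connected strictly pseudoconvex pseudohermitian manifold of dimension $2n-1\geq5$. Let $F\colon M\to\Sp^{2N-1}$ and $G\colon M\to\Sp^{2N'-1}$, $N'\leq N$, be CR immersions with $\A(F)=\A(G)$. Then $F$ and $G$ are left equivalent in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $N'<\binom{n+1}{2}$, with no restriction on $N$;
\item $N<\binom{n+2}{3}+n-1$.
\end{enumerate}
The bound in {\rm(i)} is optimal.
\end{theorem}

When $M$ is a sphere and $G$ is the identity, (i) is the vanishing theorem of \cite{LS} for sphere maps. A version for three-dimensional sources is given in Remark~\ref{rem:three}.

Lamel and Son also asked whether a sphere map whose Ahlfors derivative is a nonzero constant or functional multiple of the Levi metric $L_\Theta$ must be spherically equivalent to a homogeneous map \cite[Question~1]{LS}. Write $H_d$ for the homogeneous monomial map with $\|H_d(Z)\|^2=\|Z\|^{2d}$, and put
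\[
F_t=\bigl(\sqrt{1-t}\,H_1,\ \sqrt{t}\,H_2\bigr),\qquad 0<t\leq1 .
\]
For $t<1$ these maps are counterexamples with $N=n(n+3)/2$; see Example~\ref{ex:levi}. There are none with a smaller target.

\begin{theorem}\label{thm:levi}
Let $n\geq3$ and $N<n^2$. If $F\colon\Sp^{2n-1}\to\Sp^{2N-1}$ is a sphere map and $\A(F)=\lambda L_\Theta$ for a function $\lambda\not\equiv0$, then $F$ is spherically equivalent to some $F_t$. If moreover $N<n(n+3)/2$, then $F$ is spherically equivalent to $H_2$.
\end{theorem}

The proofs encode a map by a Hermitian form, as in the work of Calabi \cite{Ca}, D'Angelo \cite{DA} and Lebl \cite{Le}. Equality of the Ahlfors derivatives means that the difference of two such forms is divisible by the cube of a defining function $\rho$. Lower bounds for the rank of a multiple of a power of $\|z\|^2$, or of the defining function of a hyperquadric, are due to Huang \cite{Hu}, D'Angelo--Lebl \cite{DL} and Al Helal--Lebl \cite{AL}; Xiao \cite{Xi} studied the case of equality in Huang's bound. Like \cite{AL}, we work with the weighted initial form of $\rho^k$. To prove Theorem~\ref{thm:general} we keep track of its signs and compare them with the Lorentzian signature of the targets. The remaining value of $N$ in Theorem~\ref{thm:main} requires a classification of the multiples of $\rho^3$ of small rank, followed by a global argument. Its last step is the maximum principle argument by which a finite Blaschke product is determined by its critical points; cf.\ Heins \cite{He}.

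In Section~2, we relate $\A$ to the order of contact of two maps. In Section~3, we prove Theorem~\ref{thm:general} and some rank estimates. Theorem~\ref{thm:levi} is proved in Section~4, and the uniqueness part of Theorem~\ref{thm:main} in Section~5. Section~6 contains the examples showing that the bounds are optimal, and lists the cases left open.

\section{The Ahlfors derivative and the order of contact}

\subsection{Lifts}
Let $\C^{N,1}$ denote $\C^{N+1}$ with the form $\langle a,b\rangle=-a_0\bar b_0+\sum_{j\geq1}a_j\bar b_j$. A subspace containing a negative vector is nondegenerate and has a positive definite orthogonal complement. The orthogonal complement of a null vector $a\neq0$ is positive semidefinite, and its null vectors are the multiples of $a$.

Let $F\colon M\to\Sp^{2N-1}$ be a CR immersion. Composing $F$ with a linear projection, we realize $M$ locally as a hypersurface $\{\rho=0\}$ in $\C^n$, with $\ddb\rho>0$ on $T^{1,0}M$. We extend all CR functions so that their $\bar\partial$ vanishes to infinite order on $M$. Their Taylor series at points of $M$ are then formal holomorphic series. A \emph{lift} of $F$ is a map $f=\phi\cdot(1,F)$ into $\C^{N,1}$, where $\phi$ is a local CR function without zeros. We write
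\[
\|F\|^2-1=Q_F\,\rho,\qquad \langle f,f\rangle=Q_f\,\rho,\qquad Q_f=|\phi|^2Q_F .
\]
Restricting $\ddb$ of the first identity to $T^{1,0}M$ shows that $Q_F>0$ on $M$.

We need only the following facts about $\A$, from \cite[Propositions~4.1 and~6.3]{LS}. For maps into spheres, the components of pure type depend only on $(M,\theta)$, and the components of mixed type satisfy
\begin{equation}\label{e:formula}
\A(F)(X,\overline Y)-\A(G)(X,\overline Y)=\ddb\log(Q_F/Q_G)(X,\overline Y),\qquad X,Y\in T^{1,0}M .
\end{equation}
If $M$ is the standard sphere and $\rho=\|Z\|^2-1$, then the components of pure type vanish and
\begin{equation}\label{e:formulasphere}
\A(F)(X,\overline Y)=\ddb\log Q_F(X,\overline Y).
\end{equation}
(The form $\ddb\log Q_F$ had also been studied by Yuan and Zhang \cite{YZ}.) The formula for $\A(F)$ behind \eqref{e:formula} is stated in \cite{LS} for maps that extend holomorphically. It involves only finite jets, so it holds for smooth CR maps too: at a given point, replace $F$ by a Taylor polynomial of high degree and $M$ by the preimage of the sphere under this polynomial.

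\subsection{Contact of order three and of infinite order}

\begin{proposition}\label{prop:plh}
Let $n\geq3$, and let $\sigma$ be a smooth real function near $M$ such that $\ddb\sigma=\lambda\,\ddb\rho$ on $T^{1,0}M$. Then, locally,
\[
e^\sigma=|\phi|^2(1+K_1\rho),
\]
where $\phi$ is a CR function without zeros and $K_1=\lambda$ on $M$. If $\rho$ and $\sigma$ are real-analytic, then $\phi$ can be taken holomorphic.
\end{proposition}

\begin{proof}
In dimension at least five, a real function is locally the real part of a CR function if and only if its mixed horizontal Hessian is a multiple of the Levi form \cite{BF}, \cite[Proposition~3.3]{Lee}. Thus $\sigma=h+\bar h$ on $M$ with $h$ CR. Put $\phi=e^h$. Then $\sigma-\log|\phi|^2=\log(1+K_1\rho)$ for some $K_1$, and restricting $\ddb$ of this identity to $T^{1,0}M$ gives $K_1=\lambda$ on $M$. For a section $X$ of $T^{1,0}M$ we have $Xh=X\sigma$ and $\overline Xh=0$. These fields and their brackets span $\C TM$. In the real-analytic case, $h$ is therefore real-analytic and extends holomorphically.
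\end{proof}

Suppose that $\A(F)=\A(G)$. By \eqref{e:formula}, the proposition applies to $\sigma=\log(Q_F/Q_G)$ with $\lambda=0$. Hence the lifts $f=(1,F)$ and $g=\phi\cdot(1,G)$ satisfy
\begin{equation}\label{e:contact}
D:=\langle f,f\rangle-\langle g,g\rangle=O(\rho^3).
\end{equation}
The next statement is a boundary version of Calabi's rigidity theorem \cite{Ca}.

\begin{proposition}\label{prop:infinite}
Let $M$ be connected. If, for some lifts $f$ and $g$, the function $D$ vanishes to infinite order along a nonempty open subset of $M$, then $F$ and $G$ are left equivalent.
\end{proposition}

\begin{proof}
For $p$ in this subset, let $W_p\subset\C^{N,1}\oplus\C^{N',1}$ be spanned by all the vectors $\partial^\alpha(f,g)(p)$. Where their dimension is maximal, the spaces $W_p$ form a vector bundle whose sections are closed under differentiation along $M$. So $W_p=W$ is constant on some open set. By hypothesis, $\langle a,a'\rangle=\langle b,b'\rangle$ for $(a,b),(a',b')\in W$.

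The projection of $W$ to $\C^{N,1}$ contains the null vector $f(p)$ and, as $Q_f(p)\ne0$, a derivative of $f$ not orthogonal to it. It thus contains a negative vector and is nondegenerate. The same holds for the other projection. It follows that $W$ is the graph of an isometry between its two projections. Their orthogonal complements are positive definite, so this isometry extends to an isometric embedding $\C^{N',1}\to\C^{N,1}$. Hence $F=\Phi\circ(G,0)$ on an open set. The identity holds on all of $M$ by unique continuation for CR functions, which follows from Lewy's extension theorem and boundary uniqueness.
\end{proof}

\section{Hermitian forms on jets: Proof of Theorem~\ref{thm:general}}

\subsection{Weighted jets}
Given $p\in M$, choose holomorphic coordinates $(z,w)\in\C^{n-1}\times\C$ centered at $p$ such that
\[
\rho=|z|^2+w+\wb+(\text{terms of weight}\geq3),
\]
where $z$ has weight $1$ and $w$ has weight $2$. Let $e_{\alpha j}$ be the functional which takes the coefficient of $z^\alpha w^j$ in a power series. It has \emph{order} $|\alpha|+j$ and \emph{weight} $|\alpha|+2j$. Let $V$ be the span of all the $e_{\alpha j}$, let $V_k$ be the span of those of weight at most $k$, and put $m_k=\dim V_k$. Let $\Sy_k$ be the space of homogeneous polynomials of degree $k$ in $n-1$ variables, and put $s_k=\dim\Sy_k$, with $s_k=0$ for $k<0$. Then
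\begin{equation}\label{e:m}
m_2=\binom{n+1}{2}+1,\qquad m_3=s_3+s_2+2s_1+2=\binom{n+2}{3}+n .
\end{equation}

A real function $R$ defines a Hermitian form on $V$: we let $R(e_{\alpha j},e_{\beta l})$ be the coefficient of $z^\alpha w^j\bar z^\beta\wb^l$ in its Taylor series. The rank, radical, and positive and negative indices of $R$ are those of this form. The form of $\langle f,f\rangle$ is $(v,v')\mapsto\langle vf,v'f\rangle$. For hyperquadrics and real-analytic $K$, the rank bound in the next proposition is due to Al Helal and Lebl \cite{AL}.

\begin{proposition}\label{prop:jets}
Let $R=K\rho^k$ with $k\ge1$ and $K(p)>0$.
\begin{enumerate}[\rm(i)]
\item No nonzero element of $V$ of order at most $k$ lies in the radical of $R$. In particular, $\rank R\geq\binom{n+k}{k}$.
\item We have $R(V_{k-1},V_k)=0$, and $R$ is positive definite on $V_k/V_{k-1}$.
\item If $R$ has finite rank, then its positive index is at least $m_k$.
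\end{enumerate}
\end{proposition}

\begin{proof}
Modulo terms of weight greater than $2k$,
\[
R=K(p)\sum_{|\alpha|+j+l=k}\frac{k!}{\alpha!\,j!\,l!}\,z^\alpha w^j\,\bar z^\alpha\wb^l .
\]
Let $v\neq0$ have order at most $k$, and let $e_{\alpha j}$ have the largest weight among the basis elements occurring in $v$. The weights of $e_{\alpha j}$ and $e_{\alpha,k-|\alpha|-j}$ add up to $2k$, so
\begin{equation}\label{e:triangular}
R(v,e_{\alpha,k-|\alpha|-j})\neq0 .
\end{equation}
This proves (i). The same expansion shows that the matrix of $R$ on $V_k$ is diagonal, with positive entries in weight $k$ and zero entries in lower weight. This is (ii). By (i) and (ii), $V_k$ embeds as a positive semidefinite subspace in the quotient of $V$ by the radical, which gives (iii).
\end{proof}

\begin{proposition}\label{prop:inj}
Suppose that $D=\langle f,f\rangle-\langle g,g\rangle=K\rho^k$ with $k\geq2$ and $K(p)>0$. Then $v\mapsto vf$ is injective on $V_k$, and $v\mapsto vg$ is injective on $V_{k-1}$.
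\end{proposition}

\begin{proof}
At $p$ we have $\langle f,f\rangle=0$ and $\langle\partial_wf,f\rangle=Q_f\neq0$. So $V_kf$ contains a negative vector and is nondegenerate. The same is true of $V_kg$.

Let $v\in V_{k-1}$. By Proposition~\ref{prop:jets}(ii), $\langle vf,v'f\rangle=\langle vg,v'g\rangle$ for all $v'\in V_k$. If one of $vf$ and $vg$ vanishes, then so does the other, by nondegeneracy. In that case $v$ lies in the radical of $D$, and $v=0$ by Proposition~\ref{prop:jets}(i).

Now let $v\in V_k$ and $vf=0$. Then $\langle vg,g(p)\rangle=-D(v,e_{00})=0$, so $\langle vg,vg\rangle\geq0$ and $D(v,v)\leq0$. Proposition~\ref{prop:jets}(ii) gives $v\in V_{k-1}$, and hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose local lifts satisfying \eqref{e:contact}, and suppose that $F$ and $G$ are not left equivalent. By Proposition~\ref{prop:infinite}, $D=K\rho^k$ for some $k\geq3$, with $K(p)\neq0$ at some $p\in M$. Apply Proposition~\ref{prop:inj} to $(f,g)$ or to $(g,f)$, according to the sign of $K(p)$. One of the two lifts is injective on $V_3$, and both are injective on $V_2$. Thus $N+1\geq m_3$ and $N'+1\geq m_2$. By \eqref{e:m}, neither (i) nor (ii) holds. The optimality of (i) is shown in Example~\ref{ex:main}.
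\end{proof}

\begin{remark}\label{rem:three}
The hypothesis $n\geq3$ was used only to see that $\log(Q_F/Q_G)$ is CR pluriharmonic. For $n=2$, this property is equivalent to $\A_1(F)=\A_1(G)$, where $\A_1$ is the $(1,0)$-form of \cite[Section~5]{LS}. Theorem~\ref{thm:general} therefore holds in dimension three with the pair $(\A,\A_1)$ in place of $\A$. In particular, this pair determines every CR immersion of a connected strictly pseudoconvex three-manifold into $\Sp^7$ up to left equivalence.
\end{remark}

\subsection{Rank estimates on the sphere}
From now on $M=\Sp^{2n-1}$ and $\rho=\|Z\|^2-1$. At a given $p\in M$ we use unitary affine coordinates in which $\rho=|z|^2+w+\wb+|w|^2$. Thus $\{w=0\}$ is the complex tangent hyperplane at $p$.

If $R$ is real-analytic, its rank is the dimension of the span $\F(R)$ of the holomorphic functions $R(\cdot,\bar\zeta)$. For $R$ of finite rank, the rank and the indices do not depend on the point or the coordinates, and they do not change when $R$ is multiplied by $|\psi|^2$ with $\psi\not\equiv0$ holomorphic. Proposition~\ref{prop:jets}(i) implies that, for real-analytic $R$,
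\begin{equation}\label{e:vanish}
R=O(\rho^k)\ \text{ and }\ \rank R<\binom{n+k}{k}\quad\Longrightarrow\quad R\equiv0 .
\end{equation}
We also use the theorem of D'Angelo and Lebl \cite{DL} that $\rank(|z|^{2k}R)\geq s_k$ for every nonzero real-analytic germ $R$ at $0\in\C^{n-1}$.

\begin{proposition}\label{prop:rank}
Let $n\geq3$ and $k\geq1$, and let $R$ be real-analytic and of finite rank near $p$.
\begin{enumerate}[\rm(i)]
\item If $R=K\rho^k$ with $K(p)\neq0$, then
\[
\rank R\geq\binom{n+k}{k}-s_k+\rank(R|_{w=0}).
\]
\item If $R=\rho^k+K_1\rho^{k+1}$ with $K_1(p)\neq0$, then $\rank(R|_{w=0})\geq s_k+s_{k+1}$. If this rank is less than $s_k+2s_{k+1}$ at $p$ and at all nearby points of $M$, then
\[
R=\rho^k\pm|\chi|^2\rho^{k+1}+O(\rho^{k+3})
\]
for a holomorphic $\chi$ with $\chi(p)\neq0$. The sign is $+$ if the form of $R|_{w=0}$ is positive semidefinite.
\item If $R=|h|^2\rho^k\pm\rho^{k+1}$, where $h$ is holomorphic and not affine, then each index of $R$ is at least the sum of the corresponding indices of $\rho^k$ and $\pm\rho^{k+1}$, minus $\binom{n+k-1}{k-1}$.
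\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $E_1$ be spanned by the $e_{\alpha j}$ of order less than $k$, and $E_2$ by those of order $k$ with $j\geq1$. Then $\dim E_1+\dim E_2=\binom{n+k}{k}-s_k$. Setting $\wb=0$ in $R$ gives a multiple of $(|z|^2+w)^k$, so $R(E_1,e_{\beta0})=0$ for every $\beta$. We can therefore choose $E_3\subset\spn\{e_{\beta0}:|\beta|\geq k\}$, of dimension $\rank(R|_{w=0})$, on which $R$ is nondegenerate.

Suppose that $v_1+v_2+v_3$, with $v_i\in E_i$, lies in the radical of $R$. The $e_{\beta0}$ with $|\beta|<k$ are orthogonal to $v_1$ and $v_3$, hence to $v_2$. By \eqref{e:triangular}, $v_2=0$. Pairing with $E_3$ gives $v_3=0$, and then $v_1=0$ by Proposition~\ref{prop:jets}(i).

(ii) Write $K_1|_{w=0}=\pm|\chi_0(z)|^2+K'$, where $\chi_0(0)\neq0$ and $K'$ has no purely holomorphic or antiholomorphic terms. Then
\[
R|_{w=0}=|z|^{2k}\pm|\chi_0|^2|z|^{2k+2}+|z|^{2k+2}K' .
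\]
The nonzero elements of the spaces $\F$ of the three summands vanish to order exactly $k$, exactly $k+1$, and at least $k+2$, respectively. These spaces are independent, so the ranks and indices add. This gives the first assertion and the one about the sign. If the rank is less than $s_k+2s_{k+1}$, then $K'=0$ by \cite{DL}, so $\ddb\log|K_1|$ vanishes on $T^{1,0}_pM$. When this holds at all points near $p$, Proposition~\ref{prop:plh} gives $|K_1|=|\chi|^2+O(\rho^2)$.

(iii) Let $\Po_k=\F(\rho^k)$ be the space of polynomials of degree at most $k$ on $\C^n$. Up to its radical, the form of $R$ is the restriction of the orthogonal sum of the two nondegenerate forms given by the summands to a subspace of codimension $\dim(h\Po_k\cap\Po_{k+1})$. If this intersection is nonzero, then after homogenization $h=P_1/P_2$, with $P_1,P_2$ coprime and $\deg P_1=\deg P_2+1$. Here $\deg P_2\geq1$, since $h$ is not affine. If $P\in\Po_k$ and $hP\in\Po_{k+1}$, then $P_2$ divides the homogenization of $P$ to degree $k$. So the codimension is at most $\dim\Po_{k-1}$.
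\end{proof}

\section{Multiples of the Levi metric: Proof of Theorem~\ref{thm:levi}}

Every sphere map with $n\geq2$ is the restriction of a rational map \cite{Fo} without poles on the closed ball \cite{CS}. By the maximum principle and the Hopf lemma, $Q_F>0$ on the closed ball, and $F$ is a CR immersion.

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
We work near a point where $\lambda\neq0$. By \eqref{e:formulasphere} and Proposition~\ref{prop:plh}, $F$ has a holomorphic lift with $\langle f,f\rangle=\rho+K_1\rho^2$ and $K_1=\lambda$ on $M$. For each $p$, the values of $f$ on $\{w=0\}$ are orthogonal to the null vector $f(p)$. So $\langle f,f\rangle|_{w=0}$ is positive semidefinite, of rank at most
\[
N-1<n^2-1=s_1+2s_2 .
\]
By Proposition~\ref{prop:rank}(ii), $\langle f,f\rangle-\rho-|\chi|^2\rho^2=O(\rho^4)$. The rank of this function is at most
\[
n^2+(n+1)+\binom{n+2}{2}<3\binom{n+2}{2}<\binom{n+4}{4},
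\]
so it vanishes by \eqref{e:vanish}. Put $h=1/\chi$ and replace $f$ by $hf$. Then
\begin{equation}\label{e:quadratic}
\langle f,f\rangle=|h|^2\rho+\rho^2 .
\end{equation}
The negative indices of $\rho$ and $\rho^2$ are $1$ and $n$, while that of $\langle f,f\rangle$ is $1$. By Proposition~\ref{prop:rank}(iii), $h$ is affine.

Polarizing \eqref{e:quadratic} shows that the scalar factor in the lift $f$ is rational. Hence \eqref{e:quadratic} persists on the ball, and $|h|^2\geq1-\|Z\|^2$ there. So $h$ has no zero in the open ball. It has none on the sphere either, since $|h|^2$ vanishes to second order at a zero. An automorphism of the ball therefore moves the projective hyperplane $\{h=0\}$ to infinity. After composing with it, $F$ has a lift with
\[
\langle f,f\rangle=c\rho+\rho^2=\|Z\|^4+(c-2)\|Z\|^2-(c-1)
\]
for a constant $c$. The negative index is $1$, so $c\geq2$. The right-hand side equals $(c-1)(\|F_t\|^2-1)$ with $t=1/(c-1)$, and Proposition~\ref{prop:infinite} gives the first assertion. For $t<1$, the values of a lift of $F_t$ span a space of dimension $n(n+3)/2+1$. This dimension is invariant under spherical equivalence, which gives the second assertion.
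\end{proof}

\section{The critical dimension: Proof of Theorem~\ref{thm:main}}

Put $m=m_3$. In view of Theorem~\ref{thm:general} and Example~\ref{ex:main}, it remains to treat $N=m-1$. Throughout this section, we assume that $n\geq3$ and that $F$ and $G$ are sphere maps with this target dimension which satisfy $\A(F)=\A(G)$ and are not left equivalent. We shall reach a contradiction.

\subsection{Polynomial lifts}
The sphere is simply connected, so the function $\phi=e^h$ that gives \eqref{e:contact} is globally defined. It extends holomorphically and without zeros to a neighborhood of the closed ball.

We claim that $\phi$ is rational. Let $R=Q_F/Q_G$, a rational function of $(Z,\bar Z)$, and let $p=(0,\dots,0,1)$. Near $(p,\bar p)$ we have $\phi(Z)\bar\phi(\zeta)=R(Z,\zeta)$ whenever $\sum Z_j\zeta_j=1$. Take $\zeta=((1-Z_n)/Z_1,0,\dots,0,1)$. This relation then holds for both $(Z,\zeta)$ and $(p,\zeta)$, for $Z$ in a nonempty open set. There $\phi(Z)=\phi(p)R(Z,\zeta)/R(p,\zeta)$, which proves the claim.

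Clear the denominators in $(1,F,\phi,\phi G)$ and homogenize. We obtain homogeneous polynomial lifts $f,g\colon\C^{n,1}\to\C^{m-1,1}$ of the same degree, whose $2m$ components have no common factor. We now write $\rho=\langle Z,Z\rangle$ on $\C^{n,1}$. Near the closed ball, all the components are holomorphic multiples of the first component of $f$, which therefore has no zeros there. Hence
\begin{equation}\label{e:positive}
Q_f>0\ \text{ and }\ Q_g>0\quad\text{on }\{\rho\leq0\}\setminus\{0\}.
\end{equation}
Moreover,
\[
D=\langle f,f\rangle-\langle g,g\rangle=K\rho^3,
\]
where $K$ is a real polynomial of some bidegree $(e,e)$. Since $m<m_4$, Propositions~\ref{prop:infinite} and~\ref{prop:inj} show that $K$ does not vanish identically on $M$. Interchanging $f$ and $g$ if necessary, we assume that $K>0$ somewhere on $M$.

Put $\F=\F(D)$. The form of $D$ is induced by $(f,g)$ from a form of signature $(m,m)$, so
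\begin{equation}\label{e:indices}
\text{both indices of $D$ are at most $m$, and }\dim\F\leq2m .
\end{equation}
By Proposition~\ref{prop:jets}(iii), the span of the values of $(f,g)$ contains a positive definite subspace of dimension $m$. Its orthogonal complement is thus negative definite, so this span is nondegenerate. It follows that \emph{$\F$ is the span of the components of $f$ and $g$}. In particular, the elements of $\F$ have no common factor, and no common zero in $\{\rho\leq0\}\setminus\{0\}$.

\subsection{The degree of $K$}
When $e=1$, we write $K=\langle\K Z,Z\rangle$ with $\K$ self-adjoint on $\C^{n,1}$. The common zero set of $\F$ is then $\ker\K$. Thus $\ker\K$ is positive definite and $\rank\K\geq2$.

\begin{proposition}\label{prop:degree}
We have $e\leq1$. If $e=1$ and $n\geq4$, then $\rank\K=2$.
\end{proposition}

\begin{proof}
For a linear form $\ell=\langle\cdot,\zeta\rangle$, put $K_\ell=K(\cdot,\bar\zeta)$. This depends polynomially on $\ell$, and $\F$ is spanned by the products $\ell^3K_\ell$. For a two-dimensional space $\Lambda$ of linear forms, let $Y\cong\C^{n-1}$ be its zero set.

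\emph{Case 1: for some $\Lambda$, the restrictions $K_\ell|_Y$, $\ell\in\Lambda$, span a space of dimension at least two.} This then holds for generic $\Lambda$, and we fix a generic one. Take linear coordinates $(x_1,x_2,z)$ such that $x_1,x_2$ span $\Lambda$. Filter $\F$ by the order of vanishing along $Y$, and let $\operatorname{gr}_k\F$ be the space of initial terms of degree $k$ in $x$.

Let $\ell\in\Lambda$, let $\mu$ be a linear form in $z$, and let $0\leq k\leq3$. The coefficient of $t^{3-k}$ in $(\ell+t\mu)^3K_{\ell+t\mu}$ belongs to $\F$. It equals $\binom3k\mu^{3-k}\ell^kK_\ell|_Y$ plus terms of higher degree in $x$. Therefore
\begin{equation}\label{e:graded}
\operatorname{gr}_k\F\supset\Sy_{3-k}\cdot\ell^k\,K_\ell|_Y\qquad\text{for all }\ell\in\Lambda .
\end{equation}
Write $K_\ell|_Y=\psi\,u_\ell$, where $\psi$ is the greatest common divisor of these restrictions. The $u_\ell$ have some degree $d\geq1$. An irreducible polynomial divides $u_\ell$ for only finitely many $[\ell]\in\mathbb P\Lambda$. We can thus choose pairwise independent $\ell_1,\dots,\ell_5\in\Lambda$ for which the $u_i=u_{\ell_i}$ are nonzero and pairwise coprime.

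The binary forms $\ell_1^k,\dots,\ell_{k+2}^k$ satisfy exactly one linear relation $\sum\tau_i\ell_i^k=0$, and all $\tau_i\neq0$. So for $P_i\in\Sy_{3-k}$, the sum $\sum_{i\leq k+2}P_iu_i\ell_i^k$ vanishes if and only if $P_iu_i=\tau_iP$ for a single polynomial $P$. Such a $P$ has degree $3-k+d$ and is divisible by $u_1\cdots u_{k+2}$. By \eqref{e:graded},
\[
\dim\operatorname{gr}_k\F\geq(k+2)s_{3-k}-s_{3-k-(k+1)d}.
\]
For $d=1$, the sum of these four bounds is
\[
(2s_3-s_2)+(3s_2-1)+4s_1+5=2m,
\]
and for $d\geq2$ it is strictly larger. By \eqref{e:indices}, $d=1$ and all four bounds are equalities. For $k=0$ this says that
\[
\F|_Y=\psi\,(u_1\Sy_3+u_2\Sy_3).
\]
The common zero set of $\F$ is a cone of codimension at least two. As $Y$ is generic and $\dim Y\geq2$, it meets $Y$ in codimension at least two. So $\psi$ is constant and $e=d=1$. Furthermore, $\ker\K\cap Y=\{u_1=u_2=0\}$ has dimension $n-3$. If $n\geq4$, the genericity of $Y$ gives $\rank\K=2$.

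\emph{Case 2: for every $\Lambda$, these restrictions span a space of dimension at most one.} We return to affine coordinates. Let $p\in M$ with $K(p)>0$, and let $X,X'\in T^{1,0}_pM$ be orthogonal. Let $\Lambda$ be spanned by $\langle\cdot,(1,p)\rangle$ and $\langle\cdot,(0,X')\rangle$. Then $Y$ contains $(1,p)$ and $(0,X)$. So $K(p+aX,\overline{p+bX'})$ is the product of a function of $a$ and a function of $\bar b$, and $\ddb\log K(X,\overline{X'})=0$. A Hermitian form which vanishes on orthogonal pairs is a multiple of the metric. By Proposition~\ref{prop:plh}, locally
\[
D=|\psi|^2(\rho^3+K_1\rho^4)
\]
with $\psi$ holomorphic.

Suppose that $K_1$ vanishes on $M$. Then $D-|\psi|^2\rho^3$ is $O(\rho^5)$ and has rank at most $2m+\binom{n+3}{3}$. This is less than $\binom{n+5}{5}$: for $n=3$ the numbers are $46$ and $56$, and for $n\geq4$ we have $m<\binom{n+3}{3}<\frac13\binom{n+5}{5}$. By \eqref{e:vanish}, $D=|\psi|^2\rho^3$.

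Otherwise we work near a point where $K_1\neq0$. Proposition~\ref{prop:rank}(i) and (ii) give
\[
s_3+s_4\leq\rank(D|_{w=0})\leq2m-\binom{n+3}{3}+s_3=2s_3+n-1 .
\]
Since $s_4-s_3=\binom{n+1}{4}$, this forces $n=3$. Then $m=13$, and the upper bound is $10<s_3+2s_4$. By Proposition~\ref{prop:rank}(ii), $D|\psi|^{-2}-\rho^3\mp|\chi|^2\rho^4=O(\rho^6)$. The rank of this function is at most $26+20+35<84=\binom96$, so it vanishes. Thus $D=|\psi\chi|^2(|h|^2\rho^3\pm\rho^4)$ with $h=1/\chi$. If $h$ were not affine, Proposition~\ref{prop:rank}(iii) would give $\rank D\geq20+35-2\cdot10>26$. So $h$ is affine.

In both situations $D=|\psi'|^2D'$, where $D'=\rho^3$, or $n=3$ and $D'=(|h|^2\pm\rho)\rho^3$. Hence $\F=\psi'\F(D')$. Neither of the polynomial spaces $\F$ and $\F(D')$ has a common factor, so $\psi'$ is constant. Thus $e=0$, or $n=3$ and $e=1$.
\end{proof}

\begin{proposition}\label{prop:zero}
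The case $e=0$ does not occur.
\end{proposition}

\begin{proof}
After scaling, $D=\rho^3$, and $Q_g$ has bidegree $(2,2)$. By \eqref{e:positive}, $\rho^2/Q_g$ is a well-defined function on the closed ball, and it attains its maximum at an interior point. After an isometry of $\C^{n,1}$, this point is the origin of the affine chart. Then $Q_g$ has no linear terms, so $\langle g(Z),g(0)\rangle=-Q_g(Z,0)$ contains only terms of degrees $0$ and $2$.

Let $E$ be the span of the derivatives of orders $1$ and $3$ at the origin. It has dimension $m$, and $D=(\|Z\|^2-1)^3$ is positive definite on it. For $v\in E$, the vector $vg$ is orthogonal to the negative vector $g(0)$. Hence
\[
\langle vf,vf\rangle=D(v,v)+\langle vg,vg\rangle>0\qquad\text{for }v\in E\setminus\{0\}.
\]
This is impossible in $\C^{m-1,1}$.
\end{proof}

\subsection{A normal form}

\begin{proposition}\label{prop:normal}
After scaling $f$ and $g$ by a common constant and possibly interchanging them, there are affine coordinates $(z,w)\in\C^{n-1}\times\C$ on $\mathbb P(\C^{n,1})$ in which
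\[
\rho=|z|^2+w+\wb,\qquad D=i(w-\wb)\rho^3 .
\]
\end{proposition}

\begin{proof}
We know that $e=1$. Let $\delta$ be the derivation of the polynomial ring defined by $\delta\ell=\ell\circ\K$ on linear forms. Since $\ell^3K_\ell=\frac14\delta(\ell^4)$, the space $\F$ is the image of $\delta$ on quartic forms. Since $\ker\K$ is positive definite, $\rank\K$ is the number of nonzero eigenvalues of $\K$, counted with multiplicity.

We first show that $\rank\K=2$ also when $n=3$. Suppose instead that at most one of the eigenvalues $\lambda_1,\dots,\lambda_4$ is zero. The kernel of $\delta$ on quartics has dimension at least $35-26=9$. So there are at least nine multi-indices with $|\alpha|=4$ and $\alpha\cdot\lambda=0$. They lie in an affine lattice of rank at most two, so three of them are congruent modulo $2$.

If these three have two odd entries, then three eigenvalues coincide. The remaining entry of $\alpha$ is then the same for all solutions. It is nonzero, and nine solutions require that it be $1$. Thus $\lambda$ is proportional to $(3,-1,-1,-1)$. Otherwise the three multi-indices have only even entries, and three of the sums $\lambda_i+\lambda_j$, $i\leq j$, vanish. Unless three eigenvalues coincide, $\lambda$ is then proportional to $(1,1,-1,-1)$ or to $(0,1,-1,-1)$, up to order. The last vector has only six solutions.

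In the two surviving cases, the generalized kernel of $\delta$ on quartics has dimension $10$ and $9$, respectively. A nonzero nilpotent part of $\K$ would act on it with rank at least $3$ and $1$, respectively, so $\K$ is diagonalizable. A nonreal eigenvalue has an isotropic eigenspace and is therefore simple, so all eigenvalues are real. Write $\rho=\rho_1+\rho_2$ according to the two eigenspaces. Up to a real factor, $D$ is one of
\[
3\rho_1^4+8\rho_1^3\rho_2+6\rho_1^2\rho_2^2-\rho_2^4\quad(\rank\rho_1=1),\qquad
\rho_1^4+2\rho_1^3\rho_2-2\rho_1\rho_2^3-\rho_2^4\quad(\rank\rho_1=2).
\]
The second polynomial has indices $15$ and $11$, contrary to \eqref{e:indices}. In the first, if $\rho_1$ is negative, then $\rho_2^4$ is definite of rank $15$, again contrary to \eqref{e:indices}. If $\rho_1=|Z_1|^2$, then no element of $\F$ contains $Z_1$ to the first power. At a null vector with $Z_1=0$ we get $Q_f=\langle\partial_1f,\partial_1f\rangle=0$, contrary to \eqref{e:positive}.

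Thus $\rank\K=2$ for all $n\geq3$. Let $z$ be orthonormal coordinates on $\ker\K$. Then $\rho=|z|^2+\rho'$, where $\rho'$ and $K$ are forms on the Lorentzian plane $(\ker\K)^\perp$, and
\[
\rank D=\sum_{j=0}^3s_{3-j}\rank\bigl(K(\rho')^j\bigr).
\]
Here $\rank(K(\rho')^j)$ is the rank of $\delta$ on binary forms of degree $j+1$. It equals $2$ for $j=0$, it is always at least $j+1$, and for $j=1$ it equals $3$ unless $\operatorname{trace}\K=0$. A nonzero trace would give $\rank D\geq2s_3+3s_2+3s_1+4>2m$. So the nonzero eigenvalues are $\pm\lambda$, with $\lambda$ real or purely imaginary.

If $\lambda$ is real, we may take $\rho'=|w|^2-1$ and $K$ proportional to $|w|^2+1$. Then $K$ is definite, and $K(\rho')^j$ has signature $(1,1)$, $(2,2)$, $(2,2)$ for $j=1,2,3$. One index of $D$ is then $m+s_3$, which is impossible. So $\lambda$ is imaginary and the two eigenvectors are null. Using suitable multiples of them as a basis of the plane gives the stated form.
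\end{proof}

\subsection{Exclusion of the normal form}
In the coordinates of Proposition~\ref{prop:normal}, we have $D=i\sum_k\binom3k|z|^{2k}d_k$, where
\begin{align*}
d_0&=w^4+2w^3\wb-2w\wb^3-\wb^4, & d_2&=w^2-\wb^2,\\
d_1&=w^3+w^2\wb-w\wb^2-\wb^3, & d_3&=w-\wb .
\end{align*}
Hence $\F=\F_0\oplus\dots\oplus\F_3$, with $\F_k=\Sy_k\otimes U_k$ and
\begin{align*}
U_0&=\spn\{1,w,w^3,w^4\}, & U_2&=\spn\{1,w^2\},\\
U_1&=\spn\{1,w,w^2,w^3\}, & U_3&=\spn\{1,w\}.
\end{align*}
In particular $\dim\F=2m$, so the components of $f$ and $g$ form a basis of $\F$. Let $J$ be the involution of $\F$ which equals $1$ on the components of $f$ and $-1$ on those of $g$. Then
\begin{equation}\label{e:J}
J\,D(\cdot,\bar\zeta)=B(\cdot,\bar\zeta),\qquad\text{where}\quad B=\langle f,f\rangle+\langle g,g\rangle=Q\rho,\quad Q=Q_f+Q_g .
\end{equation}
Let $[\cdot,\cdot]$ be the nondegenerate Hermitian form on $\F$ with $[y,D(\cdot,\bar\zeta)]=y(\zeta)$. The $\F_k$ are mutually orthogonal. On $\F_k$, the form is the tensor product of the positive form on $\Sy_k$ with reproducing kernel $|z|^{2k}$ and a form on $U_k$ whose matrix in the above basis is antidiagonal. By \eqref{e:J}, $J$ is self-adjoint, and $[J\cdot,\cdot]$ has the signature $(2m-2,2)$ of $B$.

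Let $J_{jk}\colon\F_k\to\F_j$ be the blocks of $J$. We shall prove that $J_{00}^2=1$, and then obtain a contradiction on the line $z=0$.

\medskip
\emph{Step 1: the blocks of $J$.}
Let $B_{jk}$ and $Q_{jk}$ be the parts of bidegree $(j,k)$ in $(z,\bar z)$. Then $B_{jk}\in\F_j\otimes\overline{\F_k}$, we have $Q_{jk}=0$ unless $j,k\leq2$, and
\begin{equation}\label{e:BQ}
B_{jk}=|z|^2Q_{j-1,k-1}+(w+\wb)Q_{jk}.
\end{equation}
In particular, $B_{30}=0$ and $B_{3,k+1}=|z|^2Q_{2k}$, so $Q_{2k}$ has degree at most one in $w$.

If $T(w,\wb)$ has degree at most one in $w$ and $(w+\wb)T$ has no term of degree one in $w$, then $T=(w-\wb)T'(\wb)$. By \eqref{e:BQ}, this applies to $Q_{2k}$ modulo $|z|^2$. We combine it with the restrictions on the powers of $\wb$:
\begin{itemize}
\item $Q_{20}$ has degree at most three in $\wb$, and $(w+\wb)Q_{20}$ has no term of degree two in $\wb$;
\item $Q_{21}$ is even in $\wb$;
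\item $Q_{22}$ has degree at most one in $\wb$.
\end{itemize}
We obtain
\begin{equation}\label{e:Q2}
Q_{20}=q(z)(w-\wb)\wb,\qquad Q_{21}=|z|^2R,\qquad Q_{22}=(w-\wb)S(z,\bar z)+|z|^2P,
\end{equation}
where $q\in\Sy_2$, $R\in\Sy_1\otimes U_3\otimes\overline{U_2}$, and $P$ has bidegree $(1,1)$ in $(z,\bar z)$. Next, $B_{10}=(w+\wb)Q_{10}$ has no term of degree two in $\wb$. Hence
\[
Q_{10}=a_0+a_1w+a_2w^2+(w-\wb)\wb(c_0+c_1w)+\wb^3(b_0+b_1w+b_2w^2)
\]
with linear forms $a_i,b_i,c_i\in\Sy_1$. Finally, $B_{21}=|z|^2\bigl(Q_{10}+(w+\wb)R\bigr)$ has no term of degree one in $w$. This determines $R$, and gives
\begin{align*}
B_{32}&=|z|^4\bigl(-a_1-c_0w+(c_1-b_1w)\wb^2\bigr),\\
B_{21}&=|z|^2\bigl(a_0-a_1\wb-c_0\wb^2+(b_0+c_1)\wb^3+w^2(a_2-c_0+c_1\wb-b_1\wb^2+b_2\wb^3)\bigr).
\end{align*}
Now compare the coefficients of the powers of $\wb$ in \eqref{e:J}. Up to a nonzero constant, $J_{k+1,k}$ is multiplication by the following matrix $X_k$ of linear forms:
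\[
X_0=\begin{pmatrix}0&a_0&-c_0&b_0\\ a_0&a_1&b_0-c_1&b_1\\ a_1&a_2+c_0&b_1&b_2\\ a_2&c_1&b_2&0\end{pmatrix},
\]
\[
X_1=\begin{pmatrix}-b_0-c_1&c_0&-a_1&a_0\\ -b_2&b_1&c_1&a_2-c_0\end{pmatrix},\qquad
X_2=\begin{pmatrix}-c_1&-a_1\\ b_1&-c_0\end{pmatrix}.
\]
Here $U_0$ has the basis $(w^4,2w^3,-2w,-1)$, and the other $U_k$ have the monomial bases listed above. In the same way, $J_{30}=0$ and, up to nonzero constants,
\begin{align*}
J_{20}&\colon\ w\mapsto q,\quad w^3\mapsto qw^2,\quad 1,w^4\mapsto0,\\
J_{31}&\colon\ \ell w\mapsto\ell q,\quad \ell w^2\mapsto\ell qw,\quad \ell,\ell w^3\mapsto0\qquad(\ell\in\Sy_1).
\end{align*}

\medskip
\emph{Step 2: $q=0$.}
We have $B(\cdot,0)=y_0+y_1$, where $y_1=a_0w+a_1w^2+a_2w^3$ and $y_0\in U_0$. The coefficient of $w$ in $y_0$ is $Q(0)$, which is positive by \eqref{e:positive}. Also $J(y_0+y_1)=D(\cdot,0)=iw^4\in\F_0$. The $\F_3$-component of this identity is $q(a_0+a_1w)=0$. Suppose that $q\neq0$, so that $a_0=a_1=0$. Then $J_{21}y_1$ is divisible by $w^2$, while $J_{20}y_0$ is not. This contradicts the vanishing of the $\F_2$-component.

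Thus $q=0$, and $J_{jk}=0$ for $|j-k|\geq2$. From $J^2=1$ we get
\begin{equation}\label{e:square}
X_1X_0=0,\quad X_2X_1=0,\quad J_{33}J_{32}+J_{32}J_{22}=0,\quad J_{33}^2+J_{32}J_{23}=1 .
\end{equation}
Moreover,
\begin{equation}\label{e:Jpos}
[Jy,y]>0\qquad\text{for }0\neq y\in\F_2\oplus\F_3 .
\end{equation}
To see this, take a point $\zeta$ with $z=0$ and $\rho(\zeta)<0$. Then $D(\cdot,\bar\zeta)\in\F_0$, so $\F_0+J\F_0$ contains $\langle f,f(\zeta)\rangle$ and $\langle g,g(\zeta)\rangle$. For the form $[J\cdot,\cdot]$, these two functions are orthogonal and have the negative squares $\langle f(\zeta),f(\zeta)\rangle$ and $\langle g(\zeta),g(\zeta)\rangle$. The orthogonal complement of their span is therefore positive definite, and it contains $\F_2\oplus\F_3$.

\medskip
\emph{Step 3: $X_2=0$.}
The entries $(1,1)$ and $(2,4)$ of $X_1X_0$, and the entries $(1,4)$, $(2,1)$ and $(1,2)$ of $X_2X_1$, give
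\begin{gather*}
a_1^2=a_0(a_2+c_0),\qquad b_1^2=b_2(b_0-c_1),\\
a_0c_1=a_1(c_0-a_2),\qquad b_2c_0=b_1(b_0+c_1),\qquad a_1b_1+c_0c_1=0 .
\end{gather*}
We claim that the entries of $X_2$ are multiples of one linear form. If $a_1\neq0$, unique factorization gives $a_1=ta_0$ and $a_2+c_0=ta_1$ for a constant $t\neq0$. Then $c_1=2tc_0-t^2a_1$. Since $a_1$ divides $c_0c_1$, both $c_0$ and $c_1$ are multiples of $a_1$, and hence so is $b_1$. If $b_1\neq0$, we get $c_0=2tc_1+t^2b_1$ with $t\neq0$ in the same way, and conclude likewise. If $a_1=b_1=0$, then $c_0c_1=0$. This proves the claim.

Suppose that $X_2\neq0$. Since $\det X_2=0$, a unitary change of $z$ gives $X_2=z_1X$ for a constant map $X\colon U_2\to U_3$ of rank one. Let $\eta$ span its kernel and $\xi$ its image. By \eqref{e:square}, $J_{22}$ preserves $\Sy_2\otimes\eta$ and $J_{33}$ preserves $z_1\Sy_2\otimes\xi$. By \eqref{e:Jpos}, neither $\eta$ nor $\xi$ is null. The adjoint of multiplication by $z_1$ from $\Sy_2$ to $\Sy_3$ is $\frac13\partial_1$. Consequently,
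\[
J_{32}J_{23}=\kappa\,z_1\partial_1\otimes\pi,\qquad\kappa\in\mathbb R\setminus\{0\},
\]
where $\pi$ is the orthogonal projection of $U_3$ onto $\C\xi$.

Complete $\xi$ to an orthogonal basis $\xi,\xi'$ of $U_3$, and write $J_{33}$ as a $2\times2$ matrix of operators on $\Sy_3$. By \eqref{e:Q2}, $B_{33}=(w-\wb)|z|^2S+|z|^4P$. The first term contributes the same operator to both diagonal entries and nothing to the others. The second contributes linear vector fields $\sum p_{jk}z_j\partial_k$. So the off-diagonal entries of $J_{33}$, and the difference of its diagonal entries, are linear vector fields.

One off-diagonal entry annihilates $z_1\Sy_2$. It then annihilates $z_1$ and every $z_j$, so it is zero. The other vanishes by self-adjointness. Thus $J_{33}=\operatorname{diag}(T_1,T_2)$, and \eqref{e:square} gives $T_1^2=1-\kappa z_1\partial_1$ and $T_2^2=1$. The vectors $\xi$ and $\xi'$ have opposite signs, so by \eqref{e:Jpos} the self-adjoint operators $T_1$ and $T_2$ are definite, of opposite signs. Therefore
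\[
\pm(T_1-T_2)=1+\sqrt{1-\kappa z_1\partial_1}.
\]
This operator multiplies $z_1^jz_2^{3-j}$ by $1+\sqrt{1-\kappa j}$, for $j=0,\dots,3$. A linear vector field with eigenvectors $z_1^3$ and $z_2^3$ has $z_1$ and $z_2$ as eigenvectors, so its eigenvalues on these monomials are affine in $j$. As $\kappa\neq0$, this is a contradiction.

\medskip
\emph{Step 4: $J_{00}^2=1$.}
We now have $a_1=b_1=c_0=c_1=0$. The entries $(1,4)$, $(2,1)$ and $(1,3)$ of $X_1X_0$ give $b_0^2=a_2^2=a_0b_2=0$. So the image of $J_{10}$ lies in $\Sy_1\otimes\spn\{1,w\}$ or in $\Sy_1\otimes\spn\{w^2,w^3\}$. Both spaces are isotropic. Hence $J_{01}J_{10}=0$, and $J_{00}^2=1$.

\medskip
\emph{Step 5: the line $z=0$.}
Let $\beta$ and $\gamma$ be the restrictions of $\langle f,f\rangle$ and $\langle g,g\rangle$ to this line. They correspond to the operators $\frac12(J_{00}\pm1)$ on $U_0$, so their ranks add up to four. Both change sign, so both have signature $(1,1)$. Choose an affine coordinate $t$ on the projective line in which its intersection with the ball is the unit disc. By \eqref{e:positive}, $\beta$ and $\gamma$ are negative in the disc and vanish simply on the circle. Moreover $\beta-\gamma=O(\rho^3)$, and $\beta\not\equiv\gamma$ because $d_0\neq0$.

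Write $\beta=|p_1|^2-|p_2|^2$ with polynomials $p_1,p_2$, and put $W_\beta=p_1'p_2-p_1p_2'$. Define $W_\gamma$ in the same way. Then
\[
|W_\beta|^2=|\beta_t|^2-\beta\beta_{t\bar t}=-\beta^2\,\bigl(\log|\beta|\bigr)_{t\bar t},
\]
and similarly for $\gamma$. The first equality shows that $W_\beta$ and $W_\gamma$ have no zeros on the circle, and that $|W_\beta|^2-|W_\gamma|^2=O(\rho^2)$. The harmonic function $\log|W_\beta/W_\gamma|$ thus has zero Cauchy data on the circle, so $|W_\beta|\equiv|W_\gamma|$. Consequently $\sigma=\log(\beta/\gamma)$, which is continuous on the closed disc and zero on the circle, satisfies
\[
\sigma_{t\bar t}=|W_\gamma|^2\gamma^{-2}\bigl(1-e^{-2\sigma}\bigr)
\]
in the disc. It is subharmonic where it is positive and superharmonic where it is negative. By the maximum principle $\sigma\equiv0$, that is, $\beta\equiv\gamma$. This contradiction proves the uniqueness assertion of Theorem~\ref{thm:main}. \qed

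\section{Examples and a question}

Our examples are juxtapositions of homogeneous maps, in the sense of D'Angelo \cite{DA}. Let $P(x)=\sum_{d\geq1}c_dx^d$ be a polynomial with $c_d\geq0$ and $P(1)=1$, and let $F=\bigoplus_d\sqrt{c_d}\,H_d$. With $x=\|Z\|^2$ we have $Q_F=(P(x)-1)/(x-1)$. Since $\partial x$ vanishes on $T^{1,0}M$, formula \eqref{e:formulasphere} gives
\begin{equation}\label{e:radial}
\A(F)=\frac{P''(1)}{2P'(1)}\,L_\Theta .
\end{equation}

\begin{example}\label{ex:main}
For $n\geq2$, let
\[
F=\Bigl(\tfrac{\sqrt3}{2}H_1,\ \tfrac12H_3\Bigr),\qquad G=H_2 .
\]
The target dimensions are $N=\binom{n+2}{3}+n$ and $N'=\binom{n+1}{2}$. By \eqref{e:radial}, $\A(F)=\A(G)=\frac12L_\Theta$. In this case \eqref{e:contact} is the identity
\[
4\bigl(\|F\|^2-1\bigr)-3\bigl(\|G\|^2-1\bigr)=\bigl(\|Z\|^2-1\bigr)^3 .
\]
The two maps have different degrees, so they are not spherically equivalent, however many zero components are added. This proves the second assertion of Theorem~\ref{thm:main} and the optimality of Theorem~\ref{thm:general}(i).
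\end{example}

\begin{example}\label{ex:levi}
For $n\geq2$ and $0<t<1$, the map $F_t$ has $n(n+3)/2$ components, and $\A(F_t)=\frac{t}{1+t}L_\Theta$ by \eqref{e:radial}. It has degree two, and the values of its lift span a larger space than those of the lift of $H_2$. So it is not spherically equivalent to a homogeneous map. Both versions of \cite[Question~1]{LS} therefore have a negative answer, and the bound $n(n+3)/2$ in Theorem~\ref{thm:levi} is optimal.
\end{example}

Section~5 uses both that the source is a sphere and that $n\geq3$. For other sources, Theorem~\ref{thm:general}, Remark~\ref{rem:three} and Example~\ref{ex:main} leave one target dimension undecided.

\begin{question}
Does Theorem~\ref{thm:general}(ii) extend to $N=\binom{n+2}{3}+n-1$ for nonspherical $M$? In dimension three, is the pair $(\A,\A_1)$ a complete invariant for maps into $\Sp^9$, and for which targets does $\A$ alone suffice?
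\end{question}

\end{document}
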